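\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\uq}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The large sieve for multivariate polynomial moduli]
{An elementary proof of the large sieve estimate for multivariate polynomial moduli and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large sieve inequality of Halupczok and Munsch for multivariate polynomial moduli. An induction based on Lagrange's interpolation formula takes the place of the multidimensional Vinogradov mean value theorem, and yields a larger saving, independent of the number of variables. We also simplify the deduction of their Bombieri--Vinogradov type theorem and extend its range.
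\end{abstract}

\maketitle

\section{Introduction}

A large sieve inequality expresses that the fractions with denominators in a given set do not crowd into short intervals. For sparse denominators, such as powers or values of a polynomial, this has been studied since the work of Zhao \cite{Zhao}, mainly through Weyl sums, Vinogradov's mean value theorem and additive energy. Accounts of the known bounds can be found in \cite{BMS,BCLZ}.

Polynomials in several variables were treated by Halupczok \cite{Ha15}. Her bound was sharpened by Halupczok and Munsch \cite[Theorem 2.3]{HM}, who deduced a Bombieri--Vinogradov type theorem \cite[Theorem 3.2]{HM}. Following Munsch \cite{Munsch}, they count nearby fractions by means of a bound for polynomial congruences in boxes. That bound is due to Kerr \cite{Kerr}, and in the strength required it rests on the theorem of Guo and Zhang \cite{GZ} on Parsell--Vinogradov systems, which is proved by decoupling.

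In Section \ref{sec:LS} we prove a stronger inequality, quoting nothing but the classical large sieve. We restrict the polynomial to a line. If too many of the resulting fractions $b(t)/F(t)$ lie in a short interval, then a long run of the numerators $b(t)$ is given by a single polynomial in $t$. Comparing leading coefficients shows that the fractions are all equal, which is impossible.

The closest earlier work is that of Huxley and Sargos \cite{HS} on integer points near a curve, and its adaptation to polynomials by Letendre \cite{Let}. From there comes the idea of interpolating integer points by a polynomial whose denominator divides a Vandermonde determinant, so that an integer point is either on its graph or well away from it. Letendre's Corollary 1.1 could itself replace Kerr's bound on each line. Its proof, however, involves a decomposition into major arcs, estimates for their spacing, and Konyagin's bounds for the roots of polynomial congruences. We avoid all three by starting the interpolation at a point chosen as in F.~Riesz's rising sun lemma, and by using that the fractions are reduced.

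In Section \ref{sec:BV} we derive the Bombieri--Vinogradov type theorem in full, using textbook results only. Section \ref{sec:adm} records the consequence for incomplete norm forms.

\section{Multidimensional polynomial large sieve}\label{sec:LS}

\subsection{Notation and conventions}

Unless stated otherwise, implied constants may depend on the polynomials under consideration (as in \cite{HM}) and on $A$ and $\eps$. For real $Q\ge1$, we write $\uq\sim Q$ if $\uq\in\Z^\ell$ has all its coordinates in $[Q,2Q)$. We put $\mathrm{e}(z)=\exp(2\pi iz)$ and $\Lambda(n)=0$ for $n\le0$. A star on a sum restricts it to primitive characters.

\subsection{Setting of the problem}

Let $P\in\Z[X_1,\dots,X_\ell]$ have total degree $k\ge1$. For integers $M$ and $N\ge1$ and complex numbers $a_n$, put
\[
S(\alpha)=\sum_{M<n\le M+N}a_n\mathrm{e}(n\alpha),\qquad
Z=\sum_{M<n\le M+N}|a_n|^2 .
\]
The sum to be estimated is
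\[
\Sigma_{N,Q,P}=\sum_{\uq\sim Q}\ \sum_{\substack{1\le a\le P(\uq)\\ (a,P(\uq))=1}}
\Bigl|S\Bigl(\frac{a}{P(\uq)}\Bigr)\Bigr|^2 .
\]
The classical large sieve \cite[Theorem 1]{MV} states that
\begin{equation}\label{eq:classic}
\sum_i|S(\alpha_i)|^2\le(N+\delta^{-1})Z
\end{equation}
whenever the points $\alpha_i$ are at least $\delta$ apart modulo $1$. Let $r_P^*(Q)$ be the largest number of $\uq\sim Q$ at which $P$ takes the same value. Applying \eqref{eq:classic} to each modulus separately, or to all distinct fractions at once, gives
\begin{equation}\label{eq:trivial}
\Sigma_{N,Q,P}\ll\min\bigl\{Q^\ell(N+Q^k),\ r_P^*(Q)(N+Q^{2k})\bigr\}Z .
\end{equation}
For $k\ge2$ and $Q^k\le N\le Q^{2k}$, the bound of \cite[Theorem 2.3]{HM} is
\begin{equation}\label{eq:HM}
(QN)^{o(1)}Q^\ell N\Bigl(\frac{Q^k}{N}\Bigr)^{1/(r(k+1))}Z,
\qquad r=r_{k,\ell}=\binom{k+\ell}{\ell}-1 .
\end{equation}
It is stated there for the part of $\Sigma_{N,Q,P}$ with $P(\uq)\gg Q^{k+o(1)}$, and under a normalization $h_P=1$ of the coefficients of degree $k$. We need neither restriction, and we obtain the exponent
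\begin{equation}\label{eq:theta}
\theta=\frac{2}{k(k+3)}\ \ge\ \frac1{k(k+1)}\ \ge\ \frac1{r(k+1)} .
\end{equation}

\subsection{Fractions in short intervals}

The following lemma is the heart of the proof. Note that it is uniform in the coefficients of $F$.

\begin{lemma}\label{lem:line}
Let $C,Q,N\ge1$, let $F\in\Z[X]$ have degree $k\ge1$, and let $\cT$ be a set of $R$ integers in an interval of length $Q$. Suppose that for each $t\in\cT$ we are given a reduced fraction $b(t)/F(t)$ with $1\le F(t)\le CQ^k$, and that these fractions lie in an interval of length $1/N$. Then
\[
R\ll 1+Q\,(Q^k/N)^{\theta},
\]
with an implied constant depending only on $k$ and $C$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $k$ and $C$. We may assume that $R>2k$. Put
\[
L=2Q/R\ge1,\qquad \delta=CQ^k/N,\qquad \gamma=\delta L^{k(k+3)/2}.
\]
It suffices to show that $\gamma\gg1$. We suppose that $\gamma$ is smaller than a suitable constant and derive a contradiction.

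\medskip
\textbf{First step: a starting point.}
List $\cT$ as $n_0<\dots<n_{R-1}$ and choose $s$ for which $n_s-sL$ is maximal. Then $sL\le n_s-n_0\le Q$, so $s\le R/2$. Put $J=R-s\ge R/2>k$ and $t_j=n_{s+j}$. By maximality,
\begin{equation}\label{eq:run}
t_j-t_0\le jL\qquad(0\le j<J).
\end{equation}
Let $g$ be the polynomial of degree at most $k$ with $g(t_i)=b(t_i)$ for $0\le i\le k$. By Lagrange's formula and \eqref{eq:run},
\[
Vg\in\Z[X],\qquad\text{where}\quad
V=\prod_{0\le i<j\le k}(t_j-t_i)\ll L^{k(k+1)/2}.
\]
In particular $V\delta L^k\ll\gamma$. Now let $\alpha$ be any one of the $R$ fractions, and put $h=\alpha F-g$. By hypothesis,
\begin{equation}\label{eq:close}
|\alpha F(t)-b(t)|\le\delta\qquad(t\in\cT).
\end{equation}

\textbf{Second step: $g(t_i)=b(t_i)$ for all $i<J$.}
Suppose that this is known for all $i<j$, where $k<j\le J$. Then $|h(t_i)|\le\delta$ for $i<j$. Let $d=\lfloor(j-1)/k\rfloor\ge j/(2k)$. The integers $t_0,t_d,\dots,t_{kd}$ are at least $d$ apart, so Lagrange's formula at these nodes reads
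\begin{equation}\label{eq:lagrange}
h(X)=\sum_{\nu=0}^k c_\nu\prod_{\substack{0\le\mu\le k\\ \mu\ne\nu}}(X-t_{\mu d}),
\qquad |c_\nu|\le\delta d^{-k}\ll\delta j^{-k}.
\end{equation}
If $j<J$, then $0<t_j-t_{\mu d}\le jL$ by \eqref{eq:run}, whence $h(t_j)\ll\delta L^k$. With \eqref{eq:close} this gives
\[
V|g(t_j)-b(t_j)|\le V\bigl(|h(t_j)|+\delta\bigr)\ll V\delta L^k\ll\gamma .
\]
The left side is an integer, so it vanishes. This completes the induction.

\medskip
\textbf{Third step: leading coefficients.}
Let $F_k,g_k,h_k$ be the coefficients of $X^k$ in $F,g,h$. We can now take $j=J$ in \eqref{eq:lagrange}, which gives $h_k=\sum_\nu c_\nu\ll\delta R^{-k}$. If $w\le CQ^k$ is the denominator of $\alpha$, then $wVh_k$ is an integer, and
\[
wVh_k\ll V\delta(Q/R)^k\ll V\delta L^k\ll\gamma .
\]
Hence $h_k=0$, that is, $\alpha=g_k/F_k$. But $g$ was defined before $\alpha$ was chosen, so all $R$ fractions are equal. Being reduced, they have the same denominator. Thus $F$ takes one value at $R>k$ points, a contradiction.
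\end{proof}

\subsection{Large sieve inequality for multivariate polynomials}

\begin{theorem}\label{thm:LS}
Let $P\in\Z[X_1,\dots,X_\ell]$ have degree $k\ge1$, and let $\theta=2/(k(k+3))$. For $Q\ge1$ and every integer $N\ge Q^k$,
\[
\Sigma_{N,Q,P}\ll Q^\ell N\Bigl(\Bigl(\frac{Q^k}{N}\Bigr)^{\theta}+\frac1Q\Bigr)Z .
\]
\end{theorem}

If $N\le Q^{2k}$, the term $1/Q$ can be dropped because $k\theta<1$. In view of \eqref{eq:theta}, the theorem therefore contains \eqref{eq:HM}.

\begin{proof}
Let $P_k$ be the homogeneous part of $P$ of degree $k$. The polynomial $P_k(1,X_2,\dots,X_\ell)$ is nonzero, so we can fix $\uv\in\Z^\ell$ with $v_1=1$ and $P_k(\uv)\ne0$. Each $\uq\sim Q$ is uniquely of the form $\uu+t\uv$ with $t=q_1$ and $u_1=0$, and $O(Q^{\ell-1})$ vectors $\uu$ occur. For each of them, $F(t)=P(\uu+t\uv)$ is an integer polynomial of degree $k$.

We have $P(\uq)\ll Q^k\le N$ for $\uq\sim Q$. Hence an interval of length $1/N$ contains $O(1)$ fractions with a given denominator $P(\uq)$. By Lemma \ref{lem:line}, applied for each $\uu$, every such interval contains at most
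\[
K\ll Q^{\ell-1}\bigl(1+Q(Q^k/N)^\theta\bigr)
\]
of the fractions in $\Sigma_{N,Q,P}$, counted with multiplicity.

Cut $(0,1]$ into $2N$ equal intervals and treat the odd-numbered and even-numbered ones separately. Taking at most one fraction from each interval at a time, we divide the fractions into at most $2K$ families, each of them $1/(2N)$-spaced modulo $1$. Now \eqref{eq:classic} gives $\Sigma_{N,Q,P}\le6KNZ$.
\end{proof}

\begin{remark}
This remark is not used later. With a few more lines, $\theta$ can be replaced by $1/\beta$, where $\beta=k(k+1)/2$, in Lemma \ref{lem:line} and hence in Theorem \ref{thm:LS}. This is the exponent in \cite{Let}. For the moduli $q^k$ it was obtained by Baier and Lynch, in work that we know only through \cite[\S1.1]{BCLZ}.

Assume that $R>2k^2$ and that $\gamma=\delta L^\beta$ is small. For $k<j\le k^2$, consider the determinant with rows $(1,t,\dots,t^k,b(t))$, where $t=t_0,\dots,t_k,t_j$. Subtracting $\alpha F(t)$ from the last column shows that this integer is $O(\gamma)$. So it vanishes, and $g(t_j)=b(t_j)$. For $j>k^2$, let $V$ be the \emph{least} positive integer with $Vg\in\Z[X]$. It divides the Vandermonde determinant of any $k+1$ integers at which $g$ is integral. Such integers therefore span a length of at least $W=V^{1/\beta}$, and in particular $W\le kL$. Since $d\ge k$, the nodes in \eqref{eq:lagrange} are $\gg jW$ apart. In the second and third steps, $V\delta L^k$ thus improves to $V\delta(L/W)^k=\delta W^{\beta-k}L^k\ll\gamma$.
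\end{remark}

\section{A Bombieri--Vinogradov type theorem with polynomial moduli}\label{sec:BV}

We now turn to the error term
\[
E(x;d)=\sup_{0\le y\le x}\ \max_{(a,d)=1}
\Bigl|\sum_{\substack{n\le y\\ n\equiv a\bmod d}}\Lambda(n)-\frac{y}{\ph(d)}\Bigr| .
\]

\begin{setting}\label{set}
Let $1/2\le\lambda\le1$. Let $P=H_1\cdots H_m\in\Z[X_1,\dots,X_\ell]$ have degree $k$ and satisfy $r_P^*(Q)=Q^{o(1)}$. Here $H_j$ is an integer polynomial of degree $k_j\ge1$ in $\ell_j\ge\lambda k_j$ of the variables, and these $m$ sets of variables are pairwise disjoint. We put
\[
G_{\uq}=\mu^2(P(\uq))\Lambda(H_1(\uq))\cdots\Lambda(H_m(\uq)).
\]
Terms with $G_{\uq}=0$ are omitted from sums carrying this weight.
\end{setting}

\begin{theorem}\label{thm:BV}
In Setting \ref{set}, let $A,\eps>0$, $Q>1$ and
\begin{equation}\label{eq:range}
x\ge Q^{(3-\lambda)k+\eps}.
\end{equation}
Then
\begin{equation}\label{eq:BV}
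\sum_{\uq\sim Q}G_{\uq}\frac{\ph(P(\uq))}{Q^\ell}E(x;P(\uq))\ll\frac{x}{(\log x)^A}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.2]{HM}, the estimate \eqref{eq:BV} is stated for such products $P$, with normalized irreducible factors, under the conditions
\[
\ell_j\ge\Bigl(1+\frac1{r_{k_j,\ell_j}(k_j+1)}\Bigr)\frac{k_j}2,
\qquad Q\le x^{1/(2k+k/(2\rho))-\eps},
\]
where $1/\rho=1-1/(r(k+1))$. Take
\[
\lambda=1-\frac1{2\rho}=\frac12\Bigl(1+\frac1{r(k+1)}\Bigr).
\]
The first condition implies $\ell_j\ge\lambda k_j$, because $r_{k_j,\ell_j}\le r$ and $k_j\le k$. The second implies \eqref{eq:range}, because $(3-\lambda)k=2k+k/(2\rho)$. So Theorem \ref{thm:BV} contains their theorem, and its range is longer whenever a larger $\lambda$ is admissible.
\end{remark}

As in \cite{Ha17,HM}, we use Vaughan's identity. The idea of combining a polynomial large sieve with the classical bounds \eqref{eq:trivial} is taken from \cite{HM}. Our simplification is to use Theorem \ref{thm:LS} only when both variables of a bilinear sum have length at least $Q^k$. The fixed cutoff $x^{1/4}$ then works throughout, and only two cases arise. For a function $f$ of a Dirichlet character, write
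\[
\cA_P(f)=\frac1{Q^\ell}\sum_{\substack{\uq\sim Q\\ P(\uq)>1}}\
\sideset{}{^*}\sum_{\chi\bmod P(\uq)}f(\chi),
\]
and let $\Psi(\chi)=\sup_{y\le x}\bigl|\sum_{n\le y}\Lambda(n)\chi(n)\bigr|$.

\begin{lemma}\label{lem:mean}
Let $1/2\le\lambda\le1$ and $0<\eps\le1$. Let $P\in\Z[X_1,\dots,X_\ell]$ have degree $k\ge1$, with $\ell\ge\lambda k$ and $r_P^*(Q)=Q^{o(1)}$. If $x\ge3$ satisfies \eqref{eq:range}, then
\[
\cA_P(\Psi)\ll xQ^{-\eta}(\log x)^5,\qquad\eta=\eps\theta/8 .
\]
\end{lemma}

\begin{proof}
Put $D=Q^k$ and $U=x^{1/4}$. Then $\cA_P(1)\ll D$ and
\begin{equation}\label{eq:sizes}
x\ge D^{3-\lambda}Q^\eps\ge D^2Q^\eps,\qquad
U\ge D^{1/2}Q^{\eps/4}\ge D^{1-\lambda}Q^{\eps/4}.
\end{equation}
Gauss sums give the standard inequality \cite[Ch.~27]{Dav}
\[
\sideset{}{^*}\sum_{\chi\bmod d}\Bigl|\sum_n a_n\chi(n)\Bigr|^2
\le\sum_{\substack{1\le a\le d\\(a,d)=1}}\Bigl|\sum_n a_n\mathrm{e}(an/d)\Bigr|^2 .
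\]
Hence \eqref{eq:trivial}, Theorem \ref{thm:LS} and $Q^\ell\ge D^\lambda$ show that, for real $N\ge1$,
\begin{equation}\label{eq:mult}
\cA_P\Bigl(\Bigl|\sum_{n\le2N}a_n\chi(n)\Bigr|^2\Bigr)\ll\kappa(N)\,N\sum_{n\le2N}|a_n|^2,
\end{equation}
where $\kappa(N)$ is the least of
\[
1+\frac DN,\qquad
\frac{r_P^*(Q)}{D^\lambda}\Bigl(1+\frac{D^2}N\Bigr),\qquad
\Bigl(\frac DN\Bigr)^\theta+\frac1Q,
\]
the third being allowed only for $N\ge D$. We claim that
\begin{equation}\label{eq:claim}
\kappa(N_1)\kappa(N_2)\ll Q^{-2\eta}\qquad\text{if }N_1N_2=x\text{ and }N_1,N_2\ge U.
\end{equation}
By symmetry let $N_1\le N_2$, so that $N_2\ge x^{1/2}\ge DQ^{\eps/2}$. If $N_1\ge D$, the first bound for $N_1$ and the third for $N_2$ give $\kappa(N_1)\kappa(N_2)\ll Q^{-\eps\theta/2}$. If $N_1<D$, the first bound for $N_1$ and the second for $N_2$ give, by \eqref{eq:sizes},
\[
\kappa(N_1)\kappa(N_2)\ll r_P^*(Q)\Bigl(\frac{D^{1-\lambda}}{N_1}+\frac{D^{3-\lambda}}{x}\Bigr)
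\ll r_P^*(Q)Q^{-\eps/4}\ll Q^{-\eps/8}.
\]
As $\theta\le1/2$, this proves \eqref{eq:claim}.

The rest is Vaughan's argument \cite[Chs.~24 and 28]{Dav}. With subscripts denoting truncation, let $c=\mu_{\le U}*\Lambda_{\le U}$. Then $|c(n)|\le\log n$, and $c$ is supported on $n\le U^2$. Vaughan's identity is
\[
\Lambda=\bigl(\Lambda_{\le U}+\mu_{\le U}*\log-\,c_{\le U}*1\bigr)
-c_{>U}*1+\Lambda_{>U}*(\mu_{>U}*1).
\]
By the P\'olya--Vinogradov inequality, the sum of a primitive character modulo $d>1$ over any interval is $O(d^{1/2}\log d)$. With partial summation, the first bracket therefore contributes $O(UD^{1/2}\log^2x)$ to each $\Psi(\chi)$. Its contribution to $\cA_P(\Psi)$ is
\[
\ll UD^{3/2}\log^2x\le xQ^{-3\eps/4}\log^2x .
\]

On $[1,x]$, each of the last two convolutions has the form $u*v$, with $u$ supported on $(U,x/U]$, $|u(n)|\le\log n$ and $|v(n)|\le\tau(n)$. We split the support of $u$ into $O(\log x)$ ranges $(N_1,2N_1]$ with $U\le N_1\le x/U$. Fix one of them, put $N_2=x/N_1$, and let
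\[
B_1(s,\chi)=\sum_{N_1<n\le2N_1}\frac{u(n)\chi(n)}{n^s},\qquad
B_2(s,\chi)=\sum_{n\le N_2}\frac{v(n)\chi(n)}{n^s}.
\]
We may replace $y$ by $\lfloor y\rfloor+1/2$. On the segment $\Gamma$ given by $\Re s=1/\log x$ and $|\Im s|\le x^2$, Perron's formula \cite[Ch.~17]{Dav} then gives
\[
\mathbf 1_{n\le y}=\frac1{2\pi i}\int_\Gamma\Bigl(\frac yn\Bigr)^s\frac{ds}s+O(1/x).
\]
So this range contributes to $\Psi(\chi)$ an amount
\[
\ll\int_\Gamma|B_1(s,\chi)B_2(s,\chi)|\frac{|ds|}{|s|}+\log^2x .
\]
By the Cauchy--Schwarz inequality, \eqref{eq:mult}, \eqref{eq:claim} and the estimate $\sum_{n\le N_2}\tau(n)^2\ll N_2\log^3x$, we have uniformly on $\Gamma$
\[
\cA_P(|B_1B_2|)\ll\bigl(\kappa(N_1)\kappa(N_2)\bigr)^{1/2}N_1N_2(\log x)^{5/2}
\ll xQ^{-\eta}(\log x)^{5/2}.
\]
Since $\int_\Gamma|ds|/|s|\ll\log x$ and $D\le xQ^{-\eta}$, summing over the ranges proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BV}}

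We may assume that $x$ is large and $\eps\le1$. Note that $G_{\uq}\ll(\log x)^m$. The Siegel--Walfisz theorem \cite[Ch.~22]{Dav} states that, for every fixed $C>0$,
\begin{equation}\label{eq:SW}
E(x;d)\ll_C x(\log x)^{-C}\qquad\text{for }d\le(\log x)^C .
\end{equation}
This gives \eqref{eq:BV} when $Q\le(\log x)^B$, for any fixed $B$. So let $Q>(\log x)^B$.

Let $d=P(\uq)\ll x^{1/2}$. We use the orthogonality of the characters modulo $d$, and replace each by the primitive character inducing it, at a cost of $O(\log^2x)$ per character. This gives
\[
\ph(d)E(x;d)\le E(x;1)+\sum_{\substack{d'\mid d\\ d'>1}}\
\sideset{}{^*}\sum_{\chi\bmod d'}\Psi(\chi)+O(x^{1/2}\log^2x).
\]
If $G_{\uq}\ne0$, the numbers $H_j(\uq)$ are distinct primes. As observed in \cite{HM}, each $d'$ is then the value at $\uq$ of $P_I=\prod_{j\in I}H_j$ for some nonempty $I\subseteq\{1,\dots,m\}$. We regard $P_I$ as a polynomial in its own $\sum_{j\in I}\ell_j$ variables, and sum trivially over the others. The left side of \eqref{eq:BV} is then
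\[
\ll(\log x)^m\Bigl(E(x;1)+x^{1/2}\log^2x+\sum_{I\ne\emptyset}\cA_{P_I}(\Psi)\Bigr).
\]
The first two terms are acceptable, by \eqref{eq:SW}. Each $P_I$ has degree at most $k$ and at least $\lambda\deg P_I$ variables, and fixing the other variables shows that $r_{P_I}^*(Q)\le r_P^*(Q)$. Hence Lemma \ref{lem:mean} applies to $P_I$. As $\theta$ decreases with the degree, it gives $\cA_{P_I}(\Psi)\ll x(\log x)^{5-B\eta}$, where $\eta$ is the exponent belonging to degree $k$. The choice $B=(A+m+5)/\eta$ completes the proof. \qed

\subsection{Choice of admissible polynomials}\label{sec:adm}

Following \cite{HM}, we apply the theorem to incomplete norm forms. Let $\omega$ be an algebraic integer of degree $k$, let $3k/4\le\ell<k$, and put
\[
P(\uq)=N_{\Q(\omega)/\Q}\bigl(q_1+q_2\omega+\dots+q_\ell\omega^{\ell-1}\bigr).
\]
By a theorem of Maynard \cite[Theorem 1.1]{May}, for large $Q$ the value $P(\uq)$ is prime for $\gg Q^\ell/\log Q$ integer points $\uq\in[1,Q]^\ell$. The next statement appears with $2/5$ in place of $4/9$ in \cite[Corollary 3.6]{HM}.

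\begin{cor}
For every $\sigma<4/9$ there are infinitely many primes $p$ such that $p-1$ has a prime factor of the form $P(\uq)$ exceeding $p^\sigma$.
\end{cor}

\begin{proof}
All that we have used about the interval $[Q,2Q)$ is that it is half-open, has length $Q$ and lies in $[1,2Q)$. Our results therefore also hold for the box $[1,Q+1)^\ell$, with $r_P^*$ defined accordingly. We have $r_P^*(Q)=Q^{o(1)}$. Indeed, at most $\tau(n)^k$ ideals have norm $n$, and by Dirichlet's unit theorem each has $O((\log 2Q)^{k-1})$ generators whose conjugates are all $O(Q)$. So Theorem \ref{thm:BV} applies with $m=1$, $\lambda=3/4$ and $x=Q^{9k/4+\eps}$, where $0<\eps<1$.

As a polynomial in $q_1$, the form $P$ is monic of degree $k$. Thus $|P(\uq)|\le Q^{k-\eps}$ requires $q_1$ to be within $Q^{1-\eps/k}$ of a root, which happens for $O(Q^{\ell-\eps/k})$ points. Hence $\gg Q^\ell/\log Q$ points give a prime $d=P(\uq)>Q^{k-\eps}$. If no prime $p\le x$ is congruent to $1$ modulo such a $d$, then $\ph(d)E(x;d)\ge x-O(dx^{1/2})\gg x$. By \eqref{eq:BV} with $A=2$, this cannot hold for all of them when $Q$ is large. So some such $d$ divides some $p-1$ with $p\le x$, and then $p>d>p^{(k-\eps)/(9k/4+\eps)}$. It remains to take $\eps$ small and let $Q\to\infty$.
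\end{proof}

\end{document}
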